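\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand\CA{{\mathscr A}}
\newcommand\CB{{\mathscr B}}
\newcommand\CC{{\mathscr C}}
\newcommand\CK{{\mathscr K}}
\newcommand\CM{{\mathscr M}}
\newcommand\CN{{\mathscr N}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\Der{\operatorname{Der}}
\newcommand\one{{\mathbf 1}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Inductively Free Ziegler Restrictions]
{A Short Proof of the Classification of Inductively Free Ziegler Restrictions of Reflection Arrangements}
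\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoge and R\"ohrle determined the complex reflection arrangements whose Ziegler restrictions are inductively free. In the irreducible case, these are the inductively free ones and those of rank at most $4$.

We give a short proof of this theorem which needs no induction table and no machine calculation for any multiarrangement. One degree argument covers the groups $G(r,r,4)$, $G_{29}$ and $G_{31}$. The failure for $G_{33}$, originally established by a computer search, is traced to the nine lines of $G(3,3,3)$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When an arrangement is restricted to one of its hyperplanes, several hyperplanes may leave the same trace, and freeness may be lost. Ziegler \cite{Z89} discovered that freeness survives if the traces are counted with multiplicity.

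\begin{defn}
\label{def:kappa}
Let $H$ be a hyperplane of the arrangement $\CA$ and let $\CA''=\CA^H$. The \emph{canonical multiplicity} $\kappa=\kappa(\CA,H)$ on $\CA''$ is given by $\kappa(Y)=|\CA_Y|-1$. The multiarrangement $(\CA'',\kappa)$ is the \emph{Ziegler restriction} of $\CA$ to $H$.
\end{defn}

\begin{theorem}[{\cite[Thm.~11]{Z89}}]
\label{thm:ziegler}
If $\CA$ is free with exponents $\{1,e_2,\dots,e_\ell\}$, then $(\CA'',\kappa)$ is free with exponents $\{e_2,\dots,e_\ell\}$.
\end{theorem}

This applies to the reflection arrangement $\CA(W)$ of any complex reflection group $W$, which is free by a theorem of Terao \cite{T80}. Hoge and R\"ohrle decided when the resulting multiarrangement is even inductively free. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[{\cite[Thm.~1.4]{HR18}}]
\label{thm:main}
Let $W$ be an irreducible complex reflection group, $\CA=\CA(W)$ and $H\in\CA$. The Ziegler restriction $(\CA'',\kappa)$ is inductively free precisely when $\CA$ is inductively free or has rank at most $4$.
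\end{theorem}

\begin{corollary}[{\cite[Cor.~1.5]{HR18}}]
\label{cor:main}
For every complex reflection arrangement $\CA$ and every $H\in\CA$, inductive freeness of $(\CA'',\kappa)$ is equivalent to inductive freeness of $\CA''$.
\end{corollary}

The original proof goes through the Shephard--Todd list. Hoge and R\"ohrle later shortened it by showing that all Ziegler restrictions of an arbitrary inductively free arrangement are inductively free \cite[Thm.~1.3]{HR24}. A companion result in that paper deals with $G_{31}$; see \cite{HRW} for further applications. These results do not reach $G(r,r,4)$, $G_{29}$ or $G_{33}$. For these groups the only proofs known to us are those of \cite{HR18}: an induction table with explicit derivations for $G(r,r,4)$, a computer generated table for $G_{29}$, and a computer search through chains of free multiplicities for $G_{33}$.

Two new arguments take their place. The first, Proposition \ref{prop:rank3}, rests on the observation that doubling a set of hyperplanes in a free arrangement preserves freeness, provided the set contains no localization of rank $2$. A comparison of degrees then treats $G(r,r,4)$, $G_{29}$ and $G_{31}$ together, without computing a single Euler multiplicity. The second explains the failure for $G_{33}$. In any chain of free multiplicities leading to $\kappa$, one of the hyperplanes with $\kappa=2$ is the last to appear. Just before it does, a suitable localization is supported on the nine lines of $G(3,3,3)$, and a short count rules this localization out (Lemmas \ref{lem:nine} and \ref{lem:g33}).

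We use no result of \cite{HR18} or \cite{HR24}. In particular, we include a brief proof of \cite[Thm.~1.3]{HR24}. Like the earlier proofs, ours takes as given the classification results for \emph{simple} arrangements in Theorem \ref{thm:simple}.

Section \ref{sec:prelim} states the results that we quote. Section \ref{sec:filtrations} contains the general constructions of chains of free multiplicities. In Section \ref{sec:proofs} we apply them to reflection groups and establish the obstruction in rank at least $5$.

\section{Recollections and Preliminaries}
\label{sec:prelim}

\subsection{Free Multiarrangements}
Let $S$ be the ring of polynomial functions on $V=\BBC^\ell$ and let $\theta_E=\sum x_i\partial_i$ be the Euler derivation. Arrangements are central, and our notation for them follows \cite{OT92}. Thus $\alpha_H$ is a linear form defining $H$, and $\CA_X$ and $\CA^X$ are the localization and the restriction at a flat $X$. The symbol $\doteq$ denotes equality up to a non-zero scalar.

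For a multiplicity $\mu\colon\CA\to\BBZ_{\ge0}$ put $|\mu|=\sum\mu(H)$, $Q(\mu)=\prod\alpha_H^{\mu(H)}$ and
\[
D(\mu)=\{\theta\in\Der(S)\mid \theta(\alpha_H)\in\alpha_H^{\mu(H)}S\text{ for all }H\in\CA\}.
\]
We disregard hyperplanes of multiplicity zero, abbreviate $(\CA,\mu)$ to $\mu$, and identify $\CA$ with the constant multiplicity $\one$. Multiplicities are compared pointwise. One calls $\mu$ \emph{free} if $D(\mu)$ is a free $S$-module. The polynomial degrees of a homogeneous basis then form the multiset $\exp\mu$. The \emph{localization} $\mu_X$ is the restriction of $\mu$ to $\CA_X$. We regard it as a multiarrangement in $V/X$, which only discards zero exponents.

\begin{theorem}
\label{thm:basic}
Let $\mu$ be a multiplicity on $\CA$.
\begin{itemize}
\item[(i)] The determinant of any $\ell$ members of $D(\mu)$ is divisible by $Q(\mu)$. They form a basis if and only if it is $\doteq Q(\mu)$ \cite[Thm.~8]{Z89}.
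\item[(ii)] If $\CA$ has rank at most $2$, then $\mu$ is free \cite[Cor.~7]{Z89}.
\item[(iii)] If $\mu$ is free, then so is each $\mu_X$ \cite[Prop.~1.7]{ANN09}.
\item[(iv)] If $\mu$ is free with exponents $d_1,\dots,d_\ell$, then $\sum_{i<j}d_id_j=\sum_X d_1^Xd_2^X$, where $X$ runs over the flats of rank $2$ and $\exp\mu_X=\{d_1^X,d_2^X\}$ \cite[Cor.~4.6]{ATW07}.
\end{itemize}
\end{theorem}

By (i), a free multiplicity is determined by its module of derivations.

A derivation $\theta$ tangent to a subspace $X$ induces a derivation $\theta|_X$ on $X$. For $H\in\CA$ let $D_H(\CA)=\{\theta\in D(\CA)\mid\theta(\alpha_H)=0\}$. The projection $\theta\mapsto\theta-(\theta(\alpha_H)/\alpha_H)\theta_E$ shows that
\begin{equation}
\label{eq:split}
D(\CA)=S\theta_E\oplus D_H(\CA).
\end{equation}
If $\CA$ is free, then a basis of $D_H(\CA)$ restricts to members of $D(\kappa)$ with determinant $\doteq(Q(\CA)/\alpha_H)|_H\doteq Q(\kappa)$. This is how Theorem \ref{thm:ziegler} is proved, and it gives
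\begin{equation}
\label{eq:ziegler}
D(\kappa(\CA,H))=D_H(\CA)|_H\qquad\text{for $\CA$ free}.
\end{equation}

\subsection{Inductive Freeness}
Suppose that $\mu(H)\ge1$. The \emph{deletion} $\mu'$ is obtained by lowering $\mu(H)$ by one. For $Y\in\CA^H$ the exponents of $\mu_Y$ and $\mu'_Y$ have the form $\{m,e\}$ and $\{m,e-1\}$. The \emph{Euler restriction} $\mu^*$ is the multiplicity on $\CA^H$ with $\mu^*(Y)=m$; see \cite{ATW08}. If $\mu=\one$, then $\mu^*=\one$.

\begin{theorem}[{\cite[Thms.~0.4, 0.6, 0.8]{ATW08}}]
\label{thm:atw}
Suppose that $\mu'$ is free. Then $\mu$ is free if and only if $\mu^*$ is free and $\exp\mu^*\subseteq\exp\mu'$. In that case
\[
D(\mu^*)=D(\mu)|_H\qquad\text{and}\qquad\exp\mu=\exp\mu^*\cup\{|\mu|-|\mu^*|\}.
\]
\end{theorem}

The theorem allows us to phrase \cite[Def.~0.9]{ATW08} as follows. For $\mu=\one$ one recovers the usual notion for simple arrangements.

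\begin{defn}
The multiplicity $\mu$ is \emph{inductively free} if $\mu=0$, or if $\mu$ is free and both $\mu'$ and $\mu^*$ are inductively free for some $H$ with $\mu(H)\ge1$.

A \emph{free filtration} from $\mu_0$ to $\mu_n$ is a chain $\mu_0<\dots<\mu_n$ of free multiplicities with $|\mu_{i+1}|=|\mu_i|+1$. We call $\mu$ \emph{additively free} if there is a free filtration from $0$ to $\mu$.
\end{defn}

\begin{remark}
\label{rem:additive}
Inductive freeness implies additive freeness. By Theorem \ref{thm:basic}(ii), all multiarrangements of rank at most $2$ are inductively free, so the two notions agree in rank $3$. By Theorem \ref{thm:basic}(iii), additive freeness passes to localizations: localize a free filtration and omit repeated terms.
\end{remark}

\subsection{Reflection Arrangements}
\label{ssec:refl}
The following two results concern simple arrangements only.

\begin{theorem}
\label{thm:simple}
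Let $W$ be an irreducible complex reflection group and let $\CA=\CA(W)$.
\begin{itemize}
\item[(i)] $\CA$ is inductively free unless $W$ is $G(r,r,\ell)$ with $r,\ell\ge3$, or one of $G_{24}$, $G_{27}$, $G_{29}$, $G_{31}$, $G_{33}$, $G_{34}$ \cite[Thm.~1.1]{HR15}.
\item[(ii)] If $\CA$ is inductively free or has rank at most $4$, then $\CA^H$ is inductively free for every $H\in\CA$ \cite[Thm.~1.2]{AHR14}.
\end{itemize}
\end{theorem}

Each group listed in (i) is transitive on its hyperplanes. For a flat $X$, the localization $\CA_X$ is the reflection arrangement of the pointwise stabilizer $W_X$, and the \emph{type} of $X$ is that of $W_X$. Besides exponents, we take the following from \cite[App.~C]{OT92}.
\begin{itemize}
\item[(a)] A hyperplane of $G_{29}$ contains $12$ flats of type $A_2$, and one of $G_{31}$ contains $16$. In these two groups every flat of rank $3$ has type $A_1\times A_2$, $A_3$, $B_3$, $G(4,4,3)$ or $G(4,2,3)$.
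\item[(b)] In $G_{33}$ the flats of rank $2$ lying on three hyperplanes have type $A_2$ and form one orbit, and there is a flat of type $G(3,3,4)$. In $G_{34}$ there is a flat of type $G_{33}$.
\end{itemize}

The arrangement of $G(r,r,\ell)$ is defined by $\prod_{i<j}(x_i^r-x_j^r)$. For $\ell=4$ and $H=\ker(x_1-x_4)$, the coordinates $x=x_1=x_4$, $y=x_2$, $z=x_3$ on $H$ give
\begin{equation}
\label{eq:grr4}
Q(\kappa)\doteq x^{r-1}(x^r-y^r)^2(x^r-z^r)^2(y^r-z^r).
\end{equation}

\section{Constructing Free Filtrations}
\label{sec:filtrations}

All our filtrations come from the next lemma. The case $\theta_1=\theta_E$ is the device of \cite[\S3]{HR18}. It matters here that $\theta_1$ may be any basis element.

\begin{lemma}
\label{lem:between}
Let $\mu\le\lambda$, and suppose that $D(\mu)$ has a basis $\theta_1,\dots,\theta_\ell$ with $\theta_2,\dots,\theta_\ell\in D(\lambda)$. Then every $\nu$ with $\mu\le\nu\le\lambda$ is free with basis
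\[
\frac{Q(\nu)}{Q(\mu)}\,\theta_1,\ \theta_2,\ \dots,\ \theta_\ell .
\]
In particular, there is a free filtration from $\mu$ to $\lambda$.
\end{lemma}

\begin{proof}
These derivations lie in $D(\nu)$ and their determinant is $\doteq Q(\nu)$.
\end{proof}

The next theorem is due to Hoge and R\"ohrle, as is the idea behind the proof: every Euler restriction that occurs is again a Ziegler restriction (\cite[\S3]{HR18}, \cite[Lem.~2.12]{HR24}). We obtain both identifications directly by restricting modules of derivations.

\begin{theorem}[{\cite[Thm.~1.3]{HR24}}]
\label{thm:inherit}
For an inductively free arrangement $\CA$ and any $H\in\CA$, the multiplicity $\kappa=\kappa(\CA,H)$ is inductively free.
\end{theorem}

\begin{proof}
We use induction on $\ell$ and, for fixed $\ell$, on $|\CA|$. We may assume that $|\CA|\ge2$. Choose $K\in\CA$ such that $\CA\setminus\{K\}$ and $\CA^K$ are inductively free. Then $D(\CA)|_K=D(\CA^K)$ by Theorem \ref{thm:atw}, and $\kappa$ is free by Theorem \ref{thm:ziegler}.

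Suppose first that $K\ne H$, and put $Y=H\cap K$. The deletion of $\kappa$ at $Y$ is $\kappa(\CA\setminus\{K\},H)$, which is inductively free by induction. Restricting \eqref{eq:split} to $K$ gives $D_H(\CA)|_K=D_Y(\CA^K)$. By Theorem \ref{thm:atw} and \eqref{eq:ziegler},
\[
D(\kappa^*)=D(\kappa)|_Y=D_H(\CA)|_Y=D_Y(\CA^K)|_Y=D(\kappa(\CA^K,Y)).
\]
So $\kappa^*=\kappa(\CA^K,Y)$ is inductively free by induction, and hence so is $\kappa$.

Now suppose that $K=H$, and put $\CB=\CA^H$. By \eqref{eq:split} and \eqref{eq:ziegler}, the free module $D(\CB)=D(\CA)|_H$ is generated by $\theta_E$ and $D(\kappa)$. Take a basis $\theta_E,\theta_2,\dots,\theta_{\ell-1}$ of it. After subtracting multiples of $\theta_E$, we may assume that all $\theta_i$ lie in $D(\kappa)$. By Lemma \ref{lem:between}, each $\nu$ with $\one\le\nu\le\kappa$ is free with basis $(Q(\nu)/Q(\CB))\theta_E,\theta_2,\dots,\theta_{\ell-1}$.

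Let $\nu^*$ be the Euler restriction of such a $\nu$ to a hyperplane $Y$ with $\nu(Y)\ge2$. The first basis element vanishes on $Y$. The derivations $\theta_i-(\theta_i(\alpha_Y)/\alpha_Y)\theta_E$ form a basis of $D_Y(\CB)$, and they agree with the $\theta_i$ on $Y$ because $\alpha_Y^2$ divides $\theta_i(\alpha_Y)$. Therefore
\[
D(\nu^*)=D(\nu)|_Y=D_Y(\CB)|_Y=D(\kappa(\CB,Y)),
\]
and $\nu^*=\kappa(\CB,Y)$ is inductively free by induction. Starting from the inductively free arrangement $\CB$ and raising multiplicities one at a time, we conclude that $\kappa$ is inductively free.
\end{proof}

To get beyond inductively free arrangements, we need another way of moving a basis of $D(\CB)$ into a smaller module.

\begin{defn}
A subset $\CC$ of an arrangement $\CB$ is \emph{thin} if every flat of rank $2$ of $\CB$ lies on a hyperplane in $\CB\setminus\CC$. We write $\one+\chi_\CC$ for the multiplicity which is $2$ on $\CC$ and $1$ on $\CB\setminus\CC$.
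\end{defn}

The following is a variant of the divisibility argument behind Terao's Addition Theorem, cf.~\cite[\S4.3]{OT92}.

\begin{lemma}
\label{lem:thin}
If $\CC\subseteq\CB$ is thin, then $D(\CB)=S\theta_E+D(\one+\chi_\CC)$.
\end{lemma}

\begin{proof}
We use induction on $|\CC|$, the empty case being trivial. Fix $Y\in\CC$ and put $\CC'=\CC\setminus\{Y\}$. It suffices to treat $\theta\in D(\one+\chi_{\CC'})$. Let $f_Z=\theta(\alpha_Z)/\alpha_Z$ for $Z\in\CB$, and let $q=\prod_{Z\in\CC'}\alpha_Z$. We claim that $f_Y\equiv gq$ modulo $\alpha_Y$ for some $g\in S$. Then $\theta-gq\,\theta_E\in D(\one+\chi_\CC)$, as required.

Let $X\in\CB^Y$ have ideal $I\subset S$ and lie on $k$ hyperplanes of $\CB$, of which $j$ are in $\CC'$. Thinness gives $j\le k-2$. As $Z$ runs through $\CB_X\setminus\{Y\}$, the polynomial
\[
\theta(\alpha_Y)\alpha_Z-\theta(\alpha_Z)\alpha_Y=\alpha_Y\alpha_Z(f_Y-f_Z)
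\]
changes only by non-zero scalars. So it is divisible by all $k$ forms of $\CB_X$, and $f_Y-f_Z\in I^{k-2}\subseteq I^j$. If $Z\in\CC'$, then $\alpha_Z$ divides $f_Z$, and therefore $f_Y\in\alpha_ZS+I^j$. Grade $S$ by the degree in two coordinates generating $I$. Each component of $f_Y$ of degree less than $j$ is then divisible by $j$ non-proportional linear forms in these coordinates, so it is zero. Thus $f_Y|_Y$ vanishes along $X$ to order at least $j$, which is the order of $q|_Y$. This holds for every $X\in\CB^Y$, and the claim follows.
\end{proof}

As a first application we recover well-known exponents in rank $2$, cf.~\cite{WY07}.

\begin{corollary}
\label{cor:rank2}
Let $\nu$ be a multiplicity on $k\ge2$ lines in $\BBC^2$ which is $2$ on $j$ of them and $1$ on the rest. Then $\exp\nu=\{j+1,k-1\}$ if $j<k$, and $\exp\nu=\{k,k\}$ if $j=k$.
\end{corollary}

\begin{proof}
The simple arrangement has exponents $\{1,k-1\}$. If $j<k$, the double lines form a thin set, and Lemmas \ref{lem:thin} and \ref{lem:between} apply. If $j=k$, let $Q$ define the simple arrangement. The derivations $(\partial_iQ)\theta_E-Q\partial_i$, $i=1,2$, send each factor $\alpha$ of $Q$ to $\alpha^2\partial_i(Q/\alpha)$ and have determinant $(1-k)Q^2$.
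\end{proof}

In the next result the filtration is built in two stages. The first multiplies the Euler derivation and the second multiplies another basis element.

\begin{proposition}
\label{prop:rank3}
Let $\CB$ be a free arrangement in $\BBC^3$ with exponents $\{1,a,d\}$, where $a\le d$. Let $\lambda\ge\one$ be a free multiplicity on $\CB$ with exponents $\{a,u,v\}$, where $a<u$. If $\lambda\ge\one+\chi_\CC$ for a thin set $\CC$ with $|\CC|=u-1$, then there is a free filtration from $\one$ to $\lambda$.
\end{proposition}

\begin{proof}
Let $\theta_1,\theta_2,\theta_3$ be a homogeneous basis of $D(\lambda)$ with degrees $a,u,v$. A non-zero multiple of $\theta_E$ in $D(\lambda)$ has degree at least $|\CC|+1>a$. Hence $\theta_1$ is a non-zero element of lowest degree in the free module $D(\CB)/S\theta_E$, and $D(\CB)$ has a homogeneous basis $\theta_E,\theta_1,\psi$. By Lemma \ref{lem:thin} we may take $\psi\in D(\one+\chi_\CC)$.

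Let $\mu$ be the largest multiplicity with $\mu\le\lambda$ and $\psi\in D(\mu)$. Lemma \ref{lem:between} provides a free filtration from $\one$ to $\mu$ and the basis $\eta,\theta_1,\psi$ of $D(\mu)$, where $\eta=(Q(\mu)/Q(\CB))\theta_E$. Since $\eta$ has degree at least $|\CC|+1=u$, we have
\[
\theta_2=c\,\eta+f\theta_1+g\psi\qquad\text{with } c\in\BBC \text{ and } f,g\in S.
\]
If $c\ne0$, then $\psi,\theta_1,\theta_2$ is a basis of $D(\mu)$. If $c=0$, then $g\psi\in D(\lambda)$, so $Q(\lambda)/Q(\mu)$ divides $g$ by the maximality of $\mu$. Then $\det(\theta_1,\psi,\theta_3)\doteq Q(\lambda)/g$ divides $Q(\mu)$, and $\psi,\theta_1,\theta_3$ is a basis of $D(\mu)$ by Theorem \ref{thm:basic}(i). In either case $D(\mu)$ has a basis with two members in $D(\lambda)$, and Lemma \ref{lem:between} continues the filtration from $\mu$ to $\lambda$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}}
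\label{sec:proofs}

Let $W$ be irreducible, $\CA=\CA(W)$, $H\in\CA$ and $\kappa=\kappa(\CA,H)$. If $\CA$ is inductively free or has rank at most $3$, then $\kappa$ is inductively free by Theorem \ref{thm:inherit} or Remark \ref{rem:additive}, respectively. By Theorem \ref{thm:simple}(i), it remains to consider $G(r,r,\ell)$ with $r\ge3$ and $\ell\ge4$, and the groups $G_{29}$, $G_{31}$, $G_{33}$, $G_{34}$. For these the choice of $H$ is immaterial. Note that $\kappa_X=\kappa(\CA_X,H)$ for each flat $X\subseteq H$.

\subsection{Groups of rank 4}

\begin{lemma}
\label{lem:rank4}
If $W$ is $G(r,r,4)$ with $r\ge3$, $G_{29}$ or $G_{31}$, then $\kappa$ is inductively free.
\end{lemma}

\begin{proof}
For $G(r,r,4)$, let $\CC\subset\CA''$ consist of the $2r$ hyperplanes defined by $(x^r-y^r)(x^r-z^r)$ in \eqref{eq:grr4}. Any two of them meet inside a hyperplane defined by a factor of $x(y^r-z^r)$, so $\CC$ is thin.

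For $G_{29}$ and $G_{31}$, let $\CC$ be the set of flats of type $A_2$ in $H$. Suppose that a flat $X$ of rank $2$ of $\CA''$ lies on $k$ hyperplanes, all in $\CC$. Then $\kappa_X$ is constant equal to $2$, so $\exp\CA_X=\{1,k,k\}$ by Corollary \ref{cor:rank2} and Theorem \ref{thm:ziegler}. But the types of rank $3$ in \S\ref{ssec:refl}(a) have exponents $\{1,1,2\}$, $\{1,2,3\}$, $\{1,3,5\}$, $\{1,5,6\}$ and $\{1,5,9\}$. Thus $\CC$ is thin here too.

In all cases $\kappa=2$ on $\CC$, and by \cite[\S6.4, App.~C]{OT92} the numerical data are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{llll}
\hline
W & \exp\CA=\{1,a,u,v\} & \exp\CA''=\{1,a,d\} & |\CC|\\
\hline
G(r,r,4) & \{1,r+1,2r+1,3r-3\} & \{1,r+1,2r-1\} & 2r\\
G_{29} & \{1,9,13,17\} & \{1,9,11\} & 12\\
G_{31} & \{1,13,17,29\} & \{1,13,17\} & 16\\
\hline
\end{array}
\]
So $|\CC|=u-1$, and Proposition \ref{prop:rank3} gives a free filtration from $\one$ to $\kappa$. Since $\CA''$ is inductively free by Theorem \ref{thm:simple}(ii), $\kappa$ is additively free. As it has rank $3$, it is inductively free.
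\end{proof}

\subsection{The monomial groups of rank at least 5}
The localization used here comes from \cite[Prop.~4.1]{HRS}.

\begin{lemma}
\label{lem:grrl}
If $W=G(r,r,\ell)$ with $r\ge3$ and $\ell\ge5$, then no multiplicity $\mu$ with $\one\le\mu\le\kappa$ is additively free.
\end{lemma}

\begin{proof}
Take $H=\ker(x_1-x_2)$ and $X=H\cap\{x_3=x_4=x_5=0\}$. Then $\mu_X=\kappa_X$ is the simple arrangement of $G(r,r,3)$. It has $3r$ hyperplanes and exponents $\{1,r+1,2r-2\}$, and its restriction to any one of them has $r+1$ hyperplanes. Since $3r-(r+1)=2r-1$ is not an exponent, no deletion is free, by Theorem \ref{thm:atw}. Now apply Remark \ref{rem:additive}.
\end{proof}

\subsection{The groups $G_{33}$ and $G_{34}$}
Here the obstruction is a version of the previous one, for $r=3$, which allows multiplicities.

\begin{lemma}
\label{lem:nine}
Let $\nu$ be a multiplicity in $\BBC^3$ such that $Q(\nu)$ is a multiple of $(x^3-y^3)(x^3-z^3)$ and a divisor of $(x^3-y^3)^2(x^3-z^3)^2(y^3-z^3)$. Then $\nu$ is not additively free.
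\end{lemma}

\begin{proof}
We work in the projective plane. The cubics $x^3-y^3$, $x^3-z^3$ and $y^3-z^3$ define three pencils $\CM$, $\CN$ and $\CK$ of three lines each. Apart from the three centres, these lines meet in the nine points $(1:\zeta:\xi)$ with $\zeta^3=\xi^3=1$. Each of the nine points lies on one line of each pencil.

Suppose that there is a free filtration from $0$ to $\nu$. Replace $\nu$ by the first term which is positive on all of $\CM\cup\CN$. By symmetry we may assume that this term arises by adding a line $M\in\CM$. Thus $\nu(M)=1$, and both $\nu$ and its deletion at $M$ are free. Let $n\in\{6,7,8,9\}$ be the number of lines in the support of $\nu$ and let $p\le5$ be the number of double lines. Let $f$ be the number of intersection points of the support which lie on double lines only. We compute $b=d_1d_2+d_1d_3+d_2d_3$, where $\exp\nu=\{d_1,d_2,d_3\}$, in two ways.

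First we use Theorem \ref{thm:basic}(iv). By Corollary \ref{cor:rank2}, a point on $k$ lines, $j$ of them double, contributes $(k-1)j+(k-1)$, and one more if $j=k$. The terms $(k-1)j$ add up to $p(n-1)$. The terms $k-1$ add up to $\binom n2$ minus the number of triple points, and there are $2,5,8,12$ triple points for $n=6,7,8,9$. Hence
\begin{equation}
\label{eq:local}
b=p(n-1)+f+s_n,\qquad (s_6,s_7,s_8,s_9)=(13,16,20,24).
\end{equation}

Next we use the Euler restriction $\nu^*$ to $M$. It is supported on four points: the centre of $\CM$ and the points $M\cap N$ for $N\in\CN$. At each of them, $\nu^*$ equals the largest multiplicity of another line through the point. Indeed, if the other lines have multiplicities $(m)$, $(1,1)$, $(1,2)$ or $(2,2)$, then adding $M$ changes the local exponents as follows:
\[
\{0,m\}\to\{1,m\},\quad \{1,1\}\to\{1,2\},\quad \{1,2\}\to\{2,2\},\quad \{2,2\}\to\{2,3\}.
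\]
Let $q$ be the number of points with $\nu^*=2$. Then $q=p-1$ if both other lines of $\CM$ are double, and $q=p$ otherwise. Put $\varepsilon=1$ if $q=4$, and $\varepsilon=0$ if not. When $q=4$, all lines of $\CN$ are double and its centre is counted by $f$. So $f\ge\varepsilon$. By Corollary \ref{cor:rank2}, the exponents of $\nu^*$ have sum $q+4$ and product $3(q+1)+\varepsilon$. As $|\nu|=n+p$, Theorem \ref{thm:atw} gives
\begin{equation}
\label{eq:global}
b=3(q+1)+\varepsilon+(q+4)(n+p-q-4).
\end{equation}

If $q=p$, then \eqref{eq:local} and \eqref{eq:global} yield $f-\varepsilon=4n-13-s_n<0$, a contradiction.

If $q=p-1$, they yield $f-\varepsilon=p+3n-9-s_n$. For $n=9$ this equals $p-6$ and is again negative. For $n\le8$ it is at most $p-4$. But then some line $K\in\CK$ is missing from the support. Three of the nine points lie on $K$, and they match the lines of $\CM$ with those of $\CN$. At least $p-3$ of these three pairs consist of two double lines, so $f-\varepsilon\ge p-3$. This is a contradiction as well.
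\end{proof}

\begin{lemma}
\label{lem:g33}
If $W$ is $G_{33}$ or $G_{34}$, then no multiplicity $\mu$ with $\one\le\mu\le\kappa$ is additively free.
\end{lemma}

\begin{proof}
By localizing at a flat of type $G_{33}$ in $H$, we reduce to $W=G_{33}$. Suppose that there is a free filtration from $0$ to $\mu$. Among the hyperplanes of $\CA''$ with $\kappa=2$, let $L$ be the last to enter the support, and let $\nu$ be the term just before it enters. Then $\nu$ is additively free, $\nu(L)=0$, and $\nu$ is positive on all other hyperplanes with $\kappa=2$.

By \S\ref{ssec:refl}(b), $W$ is transitive on the flats of rank $2$ lying on three hyperplanes. The stabilizer of such a flat, being a group containing one of type $A_2$, is transitive on these three hyperplanes. In a localization of type $G(3,3,4)$, the flat $\{x_1=x_4=0\}$ is of this kind. Hence there is a flat $X\subset L$ of type $G(3,3,4)$, with standard coordinates on $V/X$ in which $H=\ker(x_1-x_4)$ and $L=\{x_1=x_4=0\}$. By \eqref{eq:grr4},
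\[
Q(\kappa_X)\doteq x^2(x^3-y^3)^2(x^3-z^3)^2(y^3-z^3),\qquad L=\ker x .
\]
So $\nu_X$ satisfies the hypothesis of Lemma \ref{lem:nine} and is not additively free. This contradicts Remark \ref{rem:additive}.
\end{proof}

Lemma \ref{lem:rank4}, together with Lemmas \ref{lem:grrl} and \ref{lem:g33} for $\mu=\kappa$, completes the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:main}]
A product of multiarrangements is inductively free exactly when its factors are \cite[Thm.~1.4]{HRS}, so we may take $W$ irreducible. If $\CA$ is inductively free or has rank at most $4$, then $\kappa$ and $\CA''$ are both inductively free, by Theorems \ref{thm:main} and \ref{thm:simple}(ii). Otherwise neither is, by Lemmas \ref{lem:grrl} and \ref{lem:g33} for $\mu=\kappa$ and $\mu=\one$.
\end{proof}

\begin{remark}
Machine calculations enter only through the literature quoted in \S\ref{ssec:refl}. For instance, Theorem \ref{thm:simple}(i) includes the result of Barakat and Cuntz on $E_8$ \cite{BC12}. The proof of Theorem \ref{thm:main} uses Theorem \ref{thm:simple}(ii) only for the three kinds of simple arrangements of rank $3$ in Lemma \ref{lem:rank4}. The negative results of \cite{HR15} and \cite{AHR14} are not used, and Lemmas \ref{lem:grrl} and \ref{lem:g33} reprove those of \cite{AHR14} for restrictions to hyperplanes.
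\end{remark}

\end{document}
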